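\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Hy}{\mathbb{H}^3}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Al}{\operatorname{Al}}
\newcommand{\gp}[1]{\langle #1\rangle}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\head}[1]{\par\bigskip\noindent{\bf #1}\par\nobreak\smallskip}
\newenvironment{stmt}[1]{\par\medskip\noindent{\bf #1}\ \itshape}{\par\medskip}
\newenvironment{pf}[1][Proof]{\par\medskip\noindent{\bf #1}\par\nobreak\smallskip}{\ $\Box$\par\medskip}
\begin{document}

\begin{center}
{\bf The bumping locus in}\\ {\bf deformation spaces of Kleinian groups}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

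\begin{abstract}
For the books of $I$-bundles $M_k$ of Anderson and Canary, Holt showed that the closures of all components of the space of convex co-compact representations have a common point, and asked whether their intersection is disconnected. For every compact hyperbolizable 3-manifold with incompressible boundary, we give a necessary and sufficient condition for a given representation to lie in the closure of a given component. We deduce that a non-empty intersection of two or more such closures is always disconnected. For $M_k$ the intersection of all of them has at least $3^{k^2/2-O(k\log k)}$ components, and it has exactly six when $k=3$.
\end{abstract}

\head{Introduction}

Let $M$ be a compact, oriented, hyperbolizable 3-manifold with non-empty incompressible boundary and non-abelian fundamental group $G$. Let $AH(G)$ be the space of conjugacy classes of discrete faithful representations of $G$ in $PSL_2(\mathbb C)$, with the algebraic topology. For $\rho\in AH(G)$ let $\Theta(\rho)$ be the marked, oriented homeomorphism type of a compact core of $\Hy/\rho(G)$. The interior $MP(G)$ of $AH(G)$ consists of the geometrically finite representations without rank one cusps. It has one component for each value of $\Theta$ (see \cite{CM}).

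Anderson and Canary \cite{AC} discovered that two components can {\it bump}, that is, have intersecting closures. With McCullough \cite{ACM} they proved that this happens exactly when the two homeomorphism types differ by a primitive shuffle. For the original examples $M_k$, Holt \cite{Ho1} found a representation in the closure of all $(k-1)!$ components, together with a large ball of its quasiconformal deformations. He later showed that, for any $M$, the components in one primitive shuffle class have a common boundary point \cite{Ho2}. In the opposite direction, Brock, Bromberg, Canary and Minsky \cite{BBCM} ruled out bumping at representations which have no rank one cusps or are quasiconformally rigid. These theorems do not decide which components meet at a general point. The paper \cite{Ho1} closes by asking whether the common intersection is disconnected, and we know of no answer in the literature.

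Here we determine the components which meet at an arbitrary point of $AH(G)$ (Theorem A). The criterion involves finitely many real numbers, the heights of certain limit sets. Up to a bounded error, the heights at which all components meet are those outside a finite union of rational subspaces (Theorem B). Every intersection of closures homotopy dominates the complement of such a union (Theorem C), and this answers Holt's question.

That our condition is sufficient is the wrapping construction of \cite{AC}, and the idea of reducing heights modulo a period is taken from \cite{Ho1}. The closest precedents for the converse are the local models of Bromberg \cite{Br2} and Magid \cite{Mag}, which use rank two extensions of a cusp to describe spaces of surface groups near certain points. Our tool is an intersection number, modelled on the deleted product invariants of van Kampen and Wu \cite{Wu}. It needs no assumption on the ends or on the other cusps of the limit.

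Section I describes the manifolds and states the theorems. Section II collects the results we quote and proves the lemmas. The theorems are proved in section III.

\head{I: The manifolds}

A {\it binding} of $M$ is a primitive solid torus component $V$ of the characteristic submanifold which has $k_V\geq3$ frontier annuli. Write $V=S^1\times D^2$, respecting orientation, and let $\alpha_V\in G$ be the class of the core. The frontier annuli are products of $S^1$ with arcs of $\partial D^2$, and we number them counterclockwise. We use the standard facts that these annuli are essential and that the groups $\gp{\alpha_V}$ are pairwise non-conjugate maximal abelian subgroups, hence malnormal (see \cite{ACM,CM,Joh}). The {\it pages} are the pieces left when the bindings are removed. The manifold $M_k$ has one binding and $k$ pages, the $j$th being the product of an interval with a one-holed surface of genus $j$.

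An {\it ordering} $\tau$ assigns to each binding a cyclic order $\tau_V$ on $\{1,\dots,k_V\}$. Reattaching the pages in these orders gives a manifold $M^\tau$. It comes with a homotopy equivalence $h_\tau:M\to M^\tau$ which is the identity on the pages and moves the sector of $V$ over each frontier annulus rigidly. The pairs $(M^\tau,h_\tau)$ represent the primitive shuffle class of $(M,id)$, since a primitive shuffle is determined by its cyclic orders up to Dehn twists in annuli.

Let $C_\tau$ be the component of $MP(G)$ of type $(M^\tau,h_\tau)$, and let $\X\subset AH(G)$ be the set of representations having one of these types. By Theorem 1 below, $\X$ is a component of $AH(G)$, and every component arises from a suitable $M$. So nothing is lost by working in $\X$. We write $\sigma(\rho)$ for the ordering which represents $\Theta(\rho)$; it is unique by Lemma 3.

Put $\xi_w(z)=z+w$. If $\rho(\alpha_V)$ is parabolic we {\it normalize at $V$} by conjugating it to $\xi_1$. Remove from $\partial M$ its intersection with all bindings whose cores are parabolic. Let $F_a$ be the remaining piece which abuts the counterclockwise edge of the $a$th frontier annulus of $V$. Let $\Phi_a\ni\alpha_V$ be its fundamental group, based on that edge, and put
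\[ \Lambda_a=\Lambda(\rho(\Phi_a))-\{\infty\},\qquad y_a=\sup\{\im z\mid z\in\Lambda_a\},\]
where $\Lambda$ denotes the limit set. For $M_k$ the $\Phi_a$ are just the page groups. We call $\rho$ {\it bounded at $V$} if each $\Lambda_a$ lies in a horizontal strip. The {\it heights} $y_a$ then define a vector
\[ y^V(\rho)\in E_V=\R^{k_V}/\R(1,\dots,1).\]

For a set $I$ of bindings let
\[ \wh G_I=\gp{\,G,\ t_V\ (V\in I)\mid t_V\alpha_V=\alpha_Vt_V\,}.\]
An {\it extension of $\rho$ over $I$} is a discrete faithful representation of $\wh G_I$ which restricts to $\rho$. Normalized at $V\in I$, it sends $t_V$ to some $\xi_w$. Inverting $t_V$ if necessary, we take the {\it period} $p_V=\im w$ to be positive. If an extension exists then $\rho$ is bounded at each $V\in I$ (Lemma 4).

\begin{stmt}{Theorem A}
Let $\rho\in\X$, let $\tau$ be an ordering, and let $I$ be the set of bindings with $\tau_V\neq\sigma_V(\rho)$. Then $\rho\in\overline{C_\tau}$ if and only if $\rho$ has an extension over $I$ such that, for each $V\in I$, the heights at $V$ have cyclic order $\tau_V$ in $\R/p_V\Z$.
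\end{stmt}

For a cyclic order $\theta$ on $k$ letters, let $H_\theta\subset\R^k/\R(1,\dots,1)$ be the set of $y$ for which no $p>0$ makes the $y_a$ distinct modulo $p$ and of cyclic order $\theta$. It is a finite union of proper rational subspaces (Lemma 7).

Suppose every $\rho(\alpha_V)$ is parabolic. Normalize at $V$ and consider the limit set in $\mathbb C$ of the page group across the $a$th annulus. The {\it width} $b(\rho)$ is the largest vertical diameter of these sets, over all $V$ and $a$. It is finite when $\rho$ is geometrically finite.

\begin{stmt}{Theorem B}
There is a constant $c$, depending only on $\max k_V$, such that for every $\rho\in\X$ of finite width and every ordering $\tau$:
\begin{enumerate}
\item if $\dist(y^V(\rho),H_{\tau_V})\geq c(1+b(\rho))$ for every $V$, then $\rho\in\overline{C_\tau}$;
\item if $y^V(\rho)\in H_{\tau_V}$ for some $V$, then $\rho\notin\overline{C_\tau}$.
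\end{enumerate}
\end{stmt}

For a set $\cS$ of at least two orderings put
\[ B_\cS=\bigcap_{\tau\in\cS}\overline{C_\tau},\qquad U_\cS=\prod_V\Big(E_V-\bigcup_{\tau\in\cS}H_{\tau_V}\Big).\]
The product is over the bindings at which the members of $\cS$ do not all agree. Let $r(k)$ be the number of chambers cut out of $\R^k$ by the hyperplanes
\[ \sum_{a\in A}y_a=\sum_{a\in A'}y_a,\qquad A\cap A'=\emptyset,\quad |A|=|A'|\geq1.\]

\begin{stmt}{Theorem C}
There are continuous maps $U_\cS\to B_\cS\to U_\cS$ whose composition is homotopic to the identity. In particular $B_\cS$ is disconnected.

If $\cS$ consists of all orderings, then $B_\cS$ has at least $\prod_Vr(k_V)$ components. Here $r(3)=6$, $r(4)=48$ and $r(k)\geq3^{k^2/2-O(k\log k)}$. For $M_3$ there are exactly six components.
\end{stmt}

\head{II: Preliminaries}

\head{Definitions}

Kleinian groups are torsion-free. A point of $\Hy$ is a pair $(z,h)$ with $z\in\mathbb C$ and {\it altitude} $h>0$. The coordinates $(\operatorname{Re}z,\im z,h)$ are positively oriented. The symbol $[\,\cdot\,]$ is $1$ if the enclosed statement is true and $0$ otherwise.

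Fix $o\in\Hy$. We often use the following consequence of the Margulis lemma.
\begin{itemize}
\item[(U)] Let $\rho_n\to\rho$ be discrete faithful representations of $G$. There is $\epsilon>0$ such that, in any Kleinian group containing some $\rho_n(G)$, every non-trivial element moves $o$ by at least $\epsilon$. Hence the number of elements moving $o$ by at most a given amount is uniformly bounded.
\end{itemize}
Indeed, otherwise $o$ would lie arbitrarily deep in a lifted component of the thin part, and the generators of $\rho_n(G)$ would preserve that component.

\head{Three known theorems}

\begin{stmt}{Theorem 1.}
{\rm(1) (Density \cite{BCM,NS,Oh}.)} A discrete faithful representation of a finitely generated, non-abelian, torsion-free group is a limit of geometrically finite ones which have no rank one cusps and have the same marked homeomorphism type.

{\rm(2) (\cite{ACM}, together with density.)} For $M$ as above, the components of $AH(G)$ are open. Two representations lie in the same component exactly when their types differ by a primitive shuffle.
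\end{stmt}

\begin{stmt}{Theorem 2.}
{\rm(Dehn filling \cite{BO,Com,Br1}; see also \cite{Mag}.)} Let $\Gamma$ be geometrically finite without rank one cusps. Choose some of its cusps, and on each a sequence of distinct slopes. For large $n$ there is a representation $\beta_n$ of $\Gamma$ onto a geometrically finite Kleinian group without rank one cusps, with kernel normally generated by the $n$th slopes. The $\beta_n$ converge to the identity, and their images converge geometrically to $\Gamma$.
\end{stmt}

\begin{stmt}{Theorem 3.}
Let $\Phi,\Phi'$ be non-abelian, topologically tame subgroups of a finitely generated Kleinian group $\Gamma$ of infinite covolume.

{\rm(1) (Anderson \cite{And}.)} A point of $\Lambda(\Phi)\cap\Lambda(\Phi')$ either lies in $\Lambda(\Phi\cap\Phi')$ or is fixed by a parabolic of $\Phi$ and by a parabolic of $\Phi'$.

{\rm(2) (Thurston, Canary \cite{Can}.)} Each geometrically infinite end of the complement of the cusps in $\Hy/\Phi$ has a neighbourhood which maps finite-to-one to $\Hy/\Gamma$.
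\end{stmt}

The groups $\rho(\Phi_a)$ are surface groups with parabolic boundary, so they are tame by Bonahon \cite{Bon}. Our ambient groups have negative Euler characteristic, hence infinite covolume.

\head{Some notation}

Through Lemma 5 we fix a binding $V$ and drop it from the notation. Let $\wt V\subset\wt M$ be its $\alpha$-invariant lift, with core line $\ell$. The complement of $\wt V$ has $k$ components $X_a$, $a\in\Z/k$. Let $\Pi_a$ be the plane of $\partial\wt M$ containing the strip of $\partial\wt V$ between $X_a$ and $X_{a+1}$, and let $\Gamma_a\subset G$ be its stabilizer.

The plane $\Pi_a$ meets $\wt V$ only in this strip. Otherwise an $\alpha$-invariant strip of $\partial\wt M$ in some $X_j$ would join the two edges of the $j$th frontier strip, and the $j$th annulus would be inessential. So $\Pi_a-\wt V$ consists of a half-plane in $X_a$ and a half-plane in $X_{a+1}$. Since distinct lifts of bindings have distinct stabilizers, it also follows that $F_a$ is not an annulus.

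Extend the half-plane in $X_a$ radially to $\ell$ and call the result $P_a$. The $P_a$ have common boundary $\ell$ and are otherwise disjoint. Give each coordinates $(s,r)\in\R\times[0,\infty)$ in which $\alpha$ adds $1$ to $s$. Put
\[ \Gamma_a^+=\{g\in\Gamma_a\mid g\wt V\subset\wt V\cup X_a\}.\]
As $\Gamma_a$ is co-compact on $\Pi_a$, there is a bounded, connected, open $D\subset\wt M$ with $P_a\subset\Gamma_a^+D$ for all $a$. A {\it box} is the image in $(\wt M\times\wt M)/\alpha$ of a set $gD\times g'D$, where $\alpha$ acts diagonally.

We work in the following setting.
\begin{itemize}
\item[$(*)$] The representation $\rho$ is discrete and faithful, and $\phi,\phi':\wt M\to\Hy$ are continuous and $\rho$-equivariant. Either $\gamma=1$, or $\gamma=\wh\rho(t^q)$ for some $q\in\Z$ and some extension $\wh\rho$ over $\{V\}$.
\end{itemize}
A sequence of such data is {\it controlled} if $\rho_n$ converges and $\phi_n,\phi_n'$ converge on compact sets. Nothing is assumed about $\gamma_n$. When $\rho_n$ converges, such maps can always be built with a partition of unity.

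\head{The index}

Let $Q$ be $P_a\times P_b$ with $a\neq b$, or the union $Q_{abc}$ of the six products $P_i\times P_j$ with $i\neq j$ in a triple $\{a,b,c\}$. The latter is $\R^2$ times six quadrants glued in a cycle, so it is homeomorphic to $\R^4$. Orient it by the product orientation on $P_a\times P_b$, $P_b\times P_c$ and $P_c\times P_a$, and by the opposite orientation on the other three.

Let $f,f'$ be maps to $\Hy$ which carry the action of $\alpha$ to that of one isometry. Their {\it coincidence set} is
\[ Z=\{(x,x')\in Q\mid f(x)=f'(x')\}/\alpha.\]
Let $Z_0$ be a compact open subset of $Z$ missing $\partial Q/\alpha$. A small perturbation, transverse to the diagonal, turns $Z_0$ into a closed oriented 1-manifold. Its class in $H_1(Q/\alpha)=\Z$ is the {\it index} of $Z_0$. We write $\ind_Q(f,f')$ when $Z_0=Z$. To fix the sign, consider maps $(s,u(r))$ and $(s',u'(r'))$ on $P_a\times P_b$, with $u,u'$ curves in the $(\im z,h)$-plane. A transverse crossing of $u$ and $u'$ counts as the sign of $\det(\dot u,\dot u')$.

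Up to a fixed sign, the index is the Brouwer degree at $0$ of $f(x)-f'(x')$ on the cross-section $s=0$ near $Z_0$. The same holds for the cross-section $s'=0$. So the index is additive. It is invariant under homotopies whose coincidences stay in a compact part of the interior, and under small perturbations on a compact isolating neighbourhood. It vanishes if $Z_0$ has a neighbourhood all of whose loops are null-homotopic in $Q/\alpha$.

\begin{stmt}{Lemma 1}
In the setting $(*)$, let $a\neq b$ and $R\geq0$. Modulo $\alpha$, the pairs $(x,x')\in P_a\times P_b$ with $d(\phi(x),\gamma\phi'(x'))\leq R$ are covered by finitely many boxes. For fixed $\wh\rho,\phi,\phi'$, such pairs exist for only finitely many $q$. The number of boxes is bounded along a controlled sequence.
\end{stmt}

\begin{pf}
If $x\in gD$ and $x'\in g'D$, then the image of $g^{-1}t^qg'$ moves $o$ a bounded distance. By (U) it suffices to show that $g^{-1}t^qg'$ determines $q$, and determines $(g,g')\in\Gamma_a^+\times\Gamma_b^+$ up to the action of $\alpha$.

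The integer $q$ is the exponent sum of $t$. For $q\neq0$ the rest is Britton's lemma. For $q=0$, suppose $(g,g')$ and $(ug,ug')$ both lie in $\Gamma_a^+\times\Gamma_b^+$, with $u\notin\gp\alpha$. Then $u\in\Gamma_a\cap\Gamma_b$. So each of $u\wt V$ and $u^{-1}\wt V$ lies in an $X_j$ with $j\in\{a,a+1\}\cap\{b,b+1\}$. As $k\geq3$ there is at most one such $j$, and by symmetry we may take $j=b=a+1$.

The connected set $\wt V\cup X_a$ misses $u^{-1}\wt V$. Its image under $u$ therefore misses $\wt V$, and so lies in $X_b$. Thus $ug\wt V\subset X_b$, contradicting $ug\in\Gamma_a^+$.
\end{pf}

In particular $\ind_{Q_{abc}}(\phi,\gamma\phi')$ is defined. It does not depend on $\phi$ and $\phi'$, because geodesic homotopies between equivariant maps move points a bounded distance. Let $Q^R\subset Q/\alpha$ be the set where $r,r'\leq R$.

\begin{stmt}{Lemma 2}
Let $Z_n$ be the coincidence sets of $(\phi_n,\gamma_n\phi'_n)$ along a controlled sequence, and suppose they miss $\partial Q/\alpha$. There are a subsequence and an $R_0$ with the following property. For each $R\geq R_0$ and all large $n$, the set $Z_n$ misses the frontier of $Q^R$, and $Z_n-Q^R$ has index zero.
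\end{stmt}

\begin{pf}
By Lemma 1 we may assume that $Z_n$ is covered by a fixed number of boxes, each given by a pair $(g_n,g_n')$. After passing to a subsequence, each box is of one of two kinds. It is {\it near} if the cosets $\gp\alpha g_n$ and $\gp\alpha g_n'$ are constant, and {\it far} if one of them leaves every finite set. The near boxes meet $Q/\alpha$ only in the interior of some $Q^{R_0}$. The far boxes eventually miss any $Q^R$.

By malnormality, an element $g^{-1}\alpha^mg$ with $m\neq0$ determines the coset $\gp\alpha g$. Hence the least displacement of a lifted far box by a non-trivial power of $\alpha$ tends to infinity. A component of the union of the far boxes lies in the image of a ball of bounded radius about one of them. For large $n$ this ball embeds in the quotient by $\alpha$. So each loop in $Q/\alpha$ which lies in the far boxes lifts to a loop in the contractible space $Q$.
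\end{pf}

\begin{stmt}{Lemma 3}
Suppose $\rho$ has type $(M^\tau,h_\tau)$. Then $\ind_{Q_{abc}}(\phi,\phi')$ is $1$ if $(a,b,c)$ is positively ordered by $\tau_V$, and is $-1$ otherwise.
\end{stmt}

\begin{pf}
Take $\phi=\phi'$ to be the lift of $h_\tau$ followed by an orientation preserving embedding of $M^\tau$ as a core. The half-planes $\phi(P_j)$ meet only along $\phi(\ell)$, so $Z$ is the diagonal of $\ell$. Near $\ell$ they are, after an isotopy, the product of a line with rays in three directions $e_a,e_b,e_c$ at equal angles. The maps $(r,r')\mapsto re_i-r'e_j$ carry the six quadrants homeomorphically onto six sectors which fill the plane. So the index is the sign of $\det(e_a,e_b)$.
\end{pf}

Suppose now that $\rho(\alpha)=\xi_1$, and let $\delta\in\R$. Choose equivariant maps which collapse a thin tube about $\ell$ onto the lines $s\mapsto(s,2)$ and $s\mapsto(s+i\delta,2)$ respectively. By (U) their images lie strictly below some altitude $h_0$. Increase the altitude radially inside the tube until $\ell$ reaches $h_0$, and extend equivariantly. We call the resulting $\phi,\phi'$ {\it raised maps with offset $\delta$}.

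By Shimizu's lemma \cite{Mas} the other translates of the horoball $h\geq2$ lie below altitude $1$. So raised maps reach altitude $h_0$ only on $\ell$. If $\delta+\im z\neq0$, the pair $(\phi,\xi_z\phi')$ therefore has no coincidence on the boundary of $P_a\times P_b$. For a convergent sequence of normalized representations, (U) lets us choose convergent raised maps with a single $h_0$.

\begin{stmt}{Lemma 4}
If $\rho$ has an extension over $\{V\}$, then it is bounded at $V$.

In the setting $(*)$, let $\rho$ be normalized and bounded at $V$, and write $\gamma=\xi_z$. Then $y_a\neq y_b+\im z$ for $a\neq b$. For raised maps with $\delta+\im z\neq0$,
\begin{equation}\label{pair}
\ind_{P_a\times P_b}(\phi,\gamma\phi')=[\,y_b+\im z>y_a\,]-[\,\delta+\im z>0\,].
\end{equation}
\end{stmt}

\begin{pf}
A high horosphere about $\infty$ gives a cusp annulus in $\Hy/\rho(\Phi_a)$. If there is an extension, each end of this annulus wraps infinitely often around a cusp torus. By Theorem 3(2) both ends leave the convex core. The convex hull contains the vertical line over each point of $\Lambda_a$, so $\rho$ is bounded.

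We next claim that
\begin{equation}\label{disj}
\Lambda_a\cap(\Lambda_b+z)=\emptyset.
\end{equation}
Split $G$, or $\wh G_{\{V\}}$, along the frontier of $V$, and let $v$ be the vertex of the Bass-Serre tree given by $\wt V$. The groups $\Phi_a$ and $t^q\Phi_bt^{-q}$ fix distinct neighbours of $v$. If an element of the first commutes with an element of the second, their fixed subtrees meet. One of the two then fixes an edge at $v$, so it is a power of $\alpha$. Theorem 3(1) now gives (\ref{disj}).

Extend $\phi|P_a$ and $\gamma\phi'|P_b$ to proper maps $f,f'$ of planes by adding the vertical half-planes above their boundary lines. Intersection number with $f$ defines a locally constant, $\xi_1$-invariant function $d_f$ off its image. We normalize it so that, at great altitude, it is $1$ on the side of larger imaginary part and $0$ on the other side. By Lemma 1, $d_f(f'(s',r'))$ is a constant $e(f,f')$ for all large $r'$. Computing the index on each of the two cross-sections gives
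\[ \ind(f,f')=e(f,f')-[\,\delta+\im z>0\,]=[\,\delta+\im z<0\,]-e(f',f).\]
(The signs can be read off from a single transverse crossing.) Thus
\begin{equation}\label{anti}
e(f,f')+e(f',f)=1.
\end{equation}
This argument applies to any two proper equivariant planes which begin with these vertical half-planes, otherwise have bounded altitude, and have compact intersection modulo $\xi_1$.

The half-plane $P_a$ contains the $\Phi_a$-invariant lift $\wt F_a$ of $F_a$. Each component of $P_a-(\wt V\cup\wt F_a)$ is a half-plane whose edge is stabilized by a parabolic. Redefine $f$ on it as the geodesic cone from that edge to the parabolic fixed point. The result $f_1$ is again proper. Apart from its vertical half-plane, it has bounded altitude and stays a bounded distance from the convex hull of $\Lambda_a\cup\{\infty\}$. So it has bounded imaginary part, and it accumulates in $\mathbb C$ exactly on $\Lambda_a$. Define $f_1'$ from $f'$ in the same way.

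Take an invariant system of disjoint horoballs at the parabolic fixed points of the ambient group, small enough to miss the images of $\phi$ and $\phi'$. By (\ref{disj}), the images of $f,f_1$ do not meet those of $f',f_1'$ inside any horoball. Outside the horoballs they stay a bounded distance from $\phi(P_a)$ and $\gamma\phi'(P_b)$ respectively. By Lemma 1 all four intersections are compact modulo $\xi_1$.

Since $f$ and $f_1$ agree at points with arbitrarily large $r$, one may replace the other in the second argument of $e$. By (\ref{anti}) the same is true in the first argument, and likewise for $f'$ and $f_1'$. Hence $e(f,f')=e(f_1,f_1')$.

Suppose $y_b+\im z\geq y_a$, and let $\zeta$ be a point of $\Lambda_b+z$ of greatest imaginary part. By (\ref{disj}) the ray $\zeta+i[0,\infty)$ misses $\Lambda_a$. So $d_{f_1}=1$ near $\zeta$, and $e(f,f')=1$. Symmetrically, $y_b+\im z\leq y_a$ gives $e(f',f)=1$. By (\ref{anti}) equality is impossible, and (\ref{pair}) follows.
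\end{pf}

Add (\ref{pair}) over the six pieces of $Q_{abc}$. The terms in $\delta$ cancel, leaving
\begin{equation}\label{triple}
\ind_{Q_{abc}}(\phi,\xi_z\phi')=\sum_{(i,j)}\big([\,y_j+\im z>y_i\,]-[\,y_i+\im z>y_j\,]\big),
\end{equation}
where $(i,j)$ runs over $(a,b),(b,c),(c,a)$. Taking $z=0$ and using Lemma 3, we see that {\it if $\rho\in\X$ is bounded at $V$, then $\sigma_V(\rho)$ is the cyclic order of its heights on the line}.

An {\it alcove} is a component of the complement in $E_V$ of the hyperplanes $y_a-y_b\in\Z$. It is an open simplex, on which the cyclic order of the coordinates modulo $1$ is constant.

\begin{stmt}{Lemma 5}
Let $\rho_n\to\rho$, all normalized and bounded at $V$. The following hold for large $n$.
\begin{enumerate}
\item The heights of $\rho_n$ and of $\rho$ have the same linear order.
\item If extensions of $\rho_n$ with periods $p_n$ converge to an extension of $\rho$ with period $p$, then $y(\rho_n)/p_n$ and $y(\rho)/p$ lie in the same alcove.
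\item If the $\rho_n$ have extensions with periods $p_n\to\infty$, then any two heights of $\rho_n$ differ by less than $p_n$.
\end{enumerate}
\end{stmt}

\begin{pf}
It is enough to prove each claim along a subsequence of an arbitrary subsequence. Use convergent raised maps with $\delta\neq0$, and with $\delta\notin p\Z$ in case (2). By Lemma 2, indices on $Q=P_a\times P_b$ can be computed in a fixed large $Q^R$.

In cases (1) and (2), let $\gamma_n$ be $1$ or $\wh\rho_n(t^q)$ with $q$ fixed, so that $\gamma_n\to\gamma$. Since $\rho_n(\alpha)=\xi_1$, the coincidences in $Q^R$ have $|s-s'|$ bounded, so they lie in a fixed compact set. The index of $(\phi_n,\gamma_n\phi_n')$ is therefore eventually that of $(\phi,\gamma\phi')$. Now apply (\ref{pair}) to the finitely many inequalities which define the linear order or the alcove.

In case (3) take $\gamma_n=\wh\rho_n(t)$. Eventually there is no coincidence in $Q^R$, so the index is zero. Then (\ref{pair}) gives $y_b(\rho_n)+p_n>y_a(\rho_n)$.
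\end{pf}

We now build examples. By malnormality each page, with its frontier annuli and boundary tori, is a pared manifold. Fix a geometrically finite uniformization of each \cite{Mor}, Fuchsian in the case of $M_k$. For each frontier annulus fix a conjugate of the adjacent page group in which the core is $\xi_1$ and the height is $0$. Given $y\in\prod E_V$, conjugate the $a$th of these groups at $V$ by $\xi_{iy^V_a}$ and amalgamate. This defines a representation $\rho_y$ of the graph of groups $G$. It depends continuously on $y$, has heights $y$, and has finite width independent of $y$.

The next lemma is a form of Klein-Maskit combination; compare \cite{Mas} and \cite[Lemma 3]{Ho1}.

\begin{stmt}{Lemma 6}
Let $\rho$ be a representation of $G$ which is discrete and faithful on each page group, makes each $\alpha_V$ parabolic, and has finite width. Let $J_a^V$ be the closed interval spanned by the imaginary parts of the limit set of the $a$th page group at $V$, enlarged by $2$ at each end. Suppose that for each $V$ there is $p_V>0$ such that the intervals $J_a^V+qp_V$, for all $a$ and all $q\in\Z$, are pairwise disjoint.

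Then $t_V\mapsto\xi_{ip_V}$ defines an extension of $\rho$ over all the bindings. If $\rho=\rho_y$, then also $\rho\in\X$.
\end{stmt}

\begin{pf}
Consider the Bass-Serre tree of the extended group, whose vertex groups are conjugate to page groups or to the $\gp{\alpha_V,t_V}$. Assign to its edges $e$, equivariantly, the slabs $L_e$ given by $\{(z,h)\mid\im z\in J_a^V\}$. At a binding vertex these slabs are disjoint.

Let $e\neq e'$ be edges at a page vertex, and normalize at $e$. The parabolic of $e'$ fixes a limit point $\zeta\neq\infty$ of the page group. It is translation by $1$ in a coordinate $z'=1/(\kappa(z-\zeta))$, and $|\kappa|\geq1$ by Shimizu's lemma. As $z'=0$ is a limit point, $L_{e'}$ contains the slab $|\im z'|\leq2$. Its complement $L_{e'}^c$ thus lies in the half-ball of Euclidean radius $1/2$ about $\zeta$, and hence in $L_e$.

For a page vertex $u$ let $N_u$ be the intersection of the slabs of its edges. It has non-empty interior, since it contains the part of $L_e$ above altitude $1/2$. Along a geodesic $u_0,v_1,u_1,\dots,v_j,u_j$ in the tree,
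\[ N_{u_j}\subset L_{v_ju_j}\subset L^c_{v_ju_{j-1}}\subset L_{v_{j-1}u_{j-1}}\subset\dots\subset L^c_{v_1u_0}\subset N_{u_0}^c.\]
So the $N_u$ are disjoint. An element whose image is close to the identity must therefore fix $u_0$. It lies in a page group, so it is trivial. This proves the first claim.

For $\rho_y$, take a thin neighbourhood of the convex core of each page group. Truncate it at the rank two cusps, and at the horosphere $h=2$ of each adjacent binding. These copies of the pages lift into the $N_u$, so they embed disjointly in $\Hy/\rho_y(G)$, outside the cusps $h>2$ of the bindings. Joining them by a solid torus in each such cusp gives a compact core of type $(M^\tau,h_\tau)$ for some $\tau$.
\end{pf}

Part (1) of the last lemma is a special case of a theorem of Lawrence \cite{Law}.

\begin{stmt}{Lemma 7}
Let $\theta$ be a cyclic order on $k$ letters.
\begin{enumerate}
\item $H_\theta$ is a finite union of proper rational subspaces.
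\item The hyperplanes in $H_\theta$ are the $\sum n_ay_a=0$ whose non-zero coefficients are alternately $1$ and $-1$ around $\theta$.
\item There is $c_k$ such that, whenever $\dist(y,H_\theta)\geq c_kL>0$, the $y_a$ have cyclic order $\theta$ in some $\R/p\Z$, with all gaps at least $L$.
\end{enumerate}
\end{stmt}

\begin{pf}
Let $T$ be the torus $\R^k/(\Z^k+\R(1,\dots,1))$, and let $\Delta\subset T$ be the open set of points of cyclic order $\theta$. Then $y\in H_\theta$ exactly when the ray through $y$ misses $\Delta$. By Kronecker's theorem, $H_\theta$ is the union of the rational subspaces whose subtori miss $\Delta$.

(1) Suppose there are infinitely many maximal such subtori $T_n$. Pass to a subsequence on which each character is either eventually trivial or eventually non-trivial. The characters of the first kind define a subtorus $T'$, which contains $T_n$ for large $n$. By Weyl's criterion the $T_n$ equidistribute in $T'$. So $T'$ misses $\Delta$, contradicting maximality.

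(2) Take $\theta=(1,\dots,k)$, and let $(n_a)$ be a primitive integer vector with sum zero. The set $\Delta$ is the image of the simplex $y_1<\dots<y_k<y_1+1$. At its vertices the form $\sum n_ay_a$ takes the values $-(n_1+\dots+n_j)$. The form avoids $\Z$ on the open simplex exactly when these values are two consecutive integers. This is the stated condition.

(3) By scaling take $L=1$. Suppose the claim fails for vectors $y_n$ with $\dist(y_n,H_\theta)\to\infty$. Pass to a subsequence on which each integer linear form is either bounded or tends to infinity in absolute value. Let $E'$ be the common kernel of the bounded forms, and write $y_n=y_n'+O(1)$ with $y_n'\in E'$. Then $E'\not\subset H_\theta$, so its subtorus contains a point $x\in\Delta$.

For each $\epsilon>0$ the segments $\{\lambda y_n'\mid0<\lambda\leq\epsilon\}$ equidistribute in that subtorus, again by Weyl's criterion. So there are $\lambda_n\to0^+$ with $\lambda_ny_n\to x$ in $T$. With $p=1/\lambda_n$ the order is $\theta$ and the gaps tend to infinity, a contradiction.
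\end{pf}

\noindent{\bf Remark} Subspaces of higher codimension do occur. The vector $(0,30,31,16,6)$ lies in no hyperplane of $H_{(1,2,3,4,5)}$. It belongs to $H_{(1,2,3,4,5)}$ because Chebyshev's function $\lfloor30x\rfloor+\lfloor x\rfloor-\lfloor15x\rfloor-\lfloor10x\rfloor-\lfloor6x\rfloor$ takes only the values $0$ and $1$. The same arithmetic governs integral ratios of factorials \cite{Bor}.

\head{III: The Proofs of the Theorems}

\begin{pf}[Proof of Theorem A]
The ordering of a representation near $\rho$ is an index. By Lemma 2, the only new elements of the geometric limit which can affect this index are limits of powers of $\alpha_V$. We show that these give an extension, and then add up their contributions.

\medskip\noindent{\bf Step 1:} {\it Limits give extensions}\smallskip

Let $\rho_n\to\rho$ in $\X$. Pass to a subsequence so that each $\gp{\rho_n(\alpha_V)}$ converges geometrically, to a group $A_V$. By (U), $A_V$ is discrete, torsion-free and abelian. Moreover $\rho(\alpha_V)$ is primitive in it, since $\rho_n(\alpha_V^{jm_n-1})\to1$ forces $jm_n=1$. So either $A_V=\gp{\rho(\alpha_V)}$ or, after normalizing, $A_V=\gp{\xi_1,\xi_w}$ with $\im w>0$. In the second case $\xi_w=\lim\rho_n(\alpha_V^{m_{V,n}})$, and we may assume that $m_{V,n}$ tends to $+\infty$ or to $-\infty$.

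Let $I'$ be the set of bindings of the second kind. Define retractions $\pi_n:\wh G_{I'}\to G$ by $t_V\mapsto\alpha_V^{m_{V,n}}$, and put $\wh\rho=\lim\rho_n\circ\pi_n$. We claim that $\wh\rho$ is discrete and faithful. By (U) it suffices to show that each $u\neq1$ has $\pi_n(u)\neq1$ for large $n$. This is Baumslag's big powers argument \cite{Bau}.

We may assume $u\notin G$. Write $u=g_0t_{V_1}^{q_1}g_1\cdots t_{V_j}^{q_j}g_j$ with $j$ minimal, so that $g_i\notin\gp{\alpha_{V_i}}$ whenever $V_i=V_{i+1}$. Realize $G$ by a point of $MP(G)$, where every $\alpha_V$ is loxodromic. For $0<i<j$ the element $g_i$ moves the fixed points of $\alpha_{V_{i+1}}$ off those of $\alpha_{V_i}$. So the M\"obius maps $\pi_n(u)$ converge to a constant off two points, and they are eventually non-trivial.

\medskip\noindent{\bf Step 2:} {\it The ordering of the approximants}\smallskip

We show that, along a further subsequence, $\sigma_V(\rho_n)=\sigma_V(\rho)$ for $V\notin I'$, while for $V\in I'$ the order $\sigma_V(\rho_n)$ is that of the heights of $\rho$ modulo $p_V$.

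Fix $V\in I'$ and $Q=Q_{abc}$, and choose equivariant maps $\phi_n\to\phi$. By Lemma 1 the coincidence sets of the pairs $(\phi,\xi_{qw}\phi)$ are compact, and all but finitely many are empty. Take $R$ as in Lemma 2, and so large that they all lie in the interior of $Q^R$.

A coincidence of $(\phi_n,\phi_n)$ in $Q^R$ has the form $(x,\alpha^mx')$, with $x,x'$ in a fixed compact set. So $\rho_n(\alpha^m)$ lies in a fixed compact set. By geometric convergence and (U), for large $n$ we have $m=qm_{V,n}+m'$ with $q$ and $m'$ bounded. These coincidences therefore lie in boundedly many disjoint translates of one large compact set $N\subset Q^R$, under the maps $(x,x')\mapsto(x,\alpha^{qm_{V,n}}x')$.

The $q$th translate contributes the index on $N$ of $(\phi_n,\rho_n(\alpha^{qm_{V,n}})\phi_n)$, and this pair converges to $(\phi,\xi_{qw}\phi)$. Hence for large $n$
\begin{equation}\label{sum}
\ind_Q(\phi_n,\phi_n)=\sum_{q\in\Z}\ind_Q(\phi,\xi_{qw}\phi).
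\end{equation}
For $V\notin I'$ the same argument leaves only the term $q=0$, and Lemma 3 gives $\sigma_V(\rho_n)=\sigma_V(\rho)$.

To evaluate (\ref{sum}), put $p=p_V$ and note that for $d\notin p\Z$
\[ \sum_{q\in\Z}\big([\,qp>-d\,]-[\,qp>d\,]\big)=2\lfloor d/p\rfloor+1.\]
By Lemma 4 the heights are distinct modulo $p$. So (\ref{triple}) turns the right side of (\ref{sum}) into
\[ 3-2\Big(\Big\{\frac{y_b-y_a}{p}\Big\}+\Big\{\frac{y_c-y_b}{p}\Big\}+\Big\{\frac{y_a-y_c}{p}\Big\}\Big),\]
where braces denote fractional parts. This is $1$ if $y_a,y_b,y_c$ are positively ordered modulo $p$, and $-1$ otherwise. Lemma 3 completes the step.

If $\rho\in\overline{C_\tau}$, apply Steps 1 and 2 with $\rho_n\in C_\tau$. Then $I\subset I'$, and the restriction of $\wh\rho$ to $\wh G_I$ is the required extension.

\medskip\noindent{\bf Step 3:} {\it Extensions give limits}\smallskip

Conversely, let $\wh\rho$ be an extension as in the statement, and approximate it as in Theorem 1(1). Marked homeomorphisms lift to covers, so the restrictions of the approximants to $G$ have the same type as $\rho$. By Lemma 5(2) the approximants eventually satisfy the hypothesis too. Since $\overline{C_\tau}$ is closed, we may assume that $\wh\rho$ is geometrically finite without rank one cusps.

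Apply Theorem 2 to the slopes $t_V\alpha_V^{-n}$, $V\in I$. Killing these slopes retracts $\wh G_I$ onto $G$. So $\rho_n=\beta_n\circ\rho$ is faithful and has the same image as $\beta_n$. Thus $\rho_n\in MP(G)$ and $\rho_n\to\rho$, and $\rho_n\in\X$ for large $n$.

A geometric limit $A_V$ of $\gp{\rho_n(\alpha_V)}$ lies in $\wh\rho(\wh G_I)$ and commutes with $\rho(\alpha_V)$. The centralizer of $\alpha_V$ in $\wh G_I$ is $\gp{\alpha_V}$ for $V\notin I$, and $\gp{\alpha_V,t_V}$ for $V\in I$. As $\rho_n(\alpha_V^n)\to\wh\rho(t_V)$ for $V\in I$, the group $A_V$ is the image of the whole centralizer. Step 2 now gives $\rho_n\in C_\tau$ along a subsequence.
\end{pf}

\begin{pf}[Proof of Theorem B]
For (1), take $c=5\max_Vc_{k_V}$ and apply Lemma 7(3) with $L=2b(\rho)+5$. The resulting periods satisfy the hypothesis of Lemma 6. Restrict the extension so obtained to $\wh G_I$ and apply Theorem A.

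For (2), suppose $\rho\in\overline{C_\tau}$. If $\tau_V\neq\sigma_V(\rho)$, Theorem A supplies a period showing that $y^V(\rho)\notin H_{\tau_V}$. If $\tau_V=\sigma_V(\rho)$, any large $p$ shows this, by the observation after (\ref{triple}).
\end{pf}

\begin{pf}[Proof of Theorem C]
\noindent{\bf Step 1:} {\it The two maps}\smallskip

Let $\rho\in B_\cS$, and let $V$ be a binding which occurs in $U_\cS$. Some $\tau\in\cS$ has $\tau_V\neq\sigma_V(\rho)$, so $\rho$ is bounded at $V$ by Theorem A and Lemma 4. Let $\Al_V(\rho)$ be the set of alcoves containing $y^V(\rho)/p$ for the period $p$ of some extension over $\{V\}$, together with the alcove containing $y^V(\rho)/p$ for all large $p$. For each $\tau\in\cS$ it includes an alcove of cyclic order $\tau_V$. Hence the convex cone
\[ W(\rho)=\prod_V\ \bigcap_{A\in\Al_V(\rho)}\R_{>0}A \]
lies in $U_\cS$. It contains the height vector $y(\rho)$.

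We claim that $\Al_V(\rho')\subset\Al_V(\rho)$ for all $\rho'\in B_\cS$ near $\rho$. If not, take $\rho_n\to\rho$ and $A_n\in\Al_V(\rho_n)-\Al_V(\rho)$. By Lemma 5(1), $A_n$ eventually comes from an extension $t\mapsto\xi_{w_n}$. We may take $0\leq\operatorname{Re}w_n\leq1$. If $\im w_n\to\infty$, parts (1) and (3) of Lemma 5 give a contradiction. Otherwise a subsequence of the extensions converges, the limit is an extension by (U), and Lemma 5(2) gives a contradiction.

So each $\rho$ has a neighbourhood $O_\rho$ in $B_\cS$ such that $y(\rho)\in W(\rho')$ for all $\rho'\in O_\rho$. The space $B_\cS$ is metrizable, so there is a locally finite partition of unity $\{\chi_j\}$ with $\chi_j$ supported in some $O_{\rho_j}$. Then $Y=\sum\chi_j\,y(\rho_j)$ is continuous, and $Y(\rho)\in W(\rho)\subset U_\cS$ for every $\rho$.

In the other direction, complete each $u\in U_\cS$ by a fixed vector outside $H_{\tau_V}$ at each binding where the members of $\cS$ agree. Choose a continuous $\lambda(u)>0$ so large that $\iota(u)=\rho_{\lambda(u)u}$ satisfies the inequalities of Theorem B(1) for all $\tau\in\cS$. Then $\iota(u)\in\X$ by Lemmas 7 and 6, and so $\iota(u)\in B_\cS$. Both $u$ and $Y(\iota(u))$ lie in the convex set $W(\iota(u))$. The straight line homotopy therefore joins $Y\circ\iota$ to the identity in $U_\cS$.

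\medskip\noindent{\bf Step 2:} {\it Counting components}\smallskip

It follows that $B_\cS$ has at least as many components as $U_\cS$. The latter is disconnected, since every $H_\theta$ contains the hyperplanes $y_a=y_b$. When $\cS$ consists of all orderings, Lemma 7 shows that $U_\cS$ has $\prod r(k_V)$ components.

Clearly $r(3)=6$. For $k=4$ the region $y_1<\dots<y_4$ is cut only by $y_1+y_4=y_2+y_3$, so $r(4)=48$. In general, fix a generic point in a chamber for $k-1$ and let $y_k$ vary. It crosses one hyperplane for each vector in $\{0,\pm1\}^{k-1}$ with sum $1$, at distinct points. There are at least $3^{k-2}/(2k)$ such vectors. So $r(k)\geq3^{k-2}r(k-1)/(2k)$, which gives the stated growth.

\medskip\noindent{\bf Step 3:} {\it The manifold $M_3$}\smallskip

Here $\X=AH(G)$ by \cite{AC}, and there are two orderings. It suffices to join each $\rho\in B_\cS$ to $\iota(U_\cS)$ by a connected subset of $B_\cS$. Let $\wh\rho$ be the extension which Theorem A gives for the ordering other than $\sigma(\rho)$. Let $\mathcal E$ be its component in $AH(\wh G_{\{V\}})$. By Lemma 5 the alcove of $y/p$ is constant on $\mathcal E$, and hence so is the linear order of the heights. By Theorem A, restriction to $G$ maps $\mathcal E$ into $B_\cS$.

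The group $\wh G_{\{V\}}$ is the fundamental group of the manifold $\wh M_3$ obtained by drilling out the core of $V$. Apply Johannson's Theorem 24.2 and Proposition 28.4 \cite{Joh}, as in \cite{AC}. They show that $\Theta(\wh\rho)$ is represented by a map $\wh M_3\to\wh M_3^\theta$ which is the identity on the three $I$-bundles and preserves the thickened torus. Dehn twists in annuli with core $\alpha$ are homeomorphisms. Up to these, the map is determined by the image $t^{\pm1}$ of $t$ and by integers $q_a$, where the $a$th page group is conjugated by $t^{q_a}$.

All such data are realized by Lemma 6, as in \cite[Section III, Step 1]{Ho1}. Take well separated $x_a\in[0,p)$ of cyclic order $\theta$, put $y_a=x_a+q_ap$, and extend $\rho_y$ by $t\mapsto\xi_{\pm ip}$. By Theorem 1(2), $\mathcal E$ contains one of these extensions. Multiplying $y$ and $p$ by $\lambda\geq1$ preserves the hypothesis of Lemma 6, so every $\rho_{\lambda y}$ lies in $B_\cS$. For large $\lambda$, Theorem B(1) joins $\rho_{\lambda y}$ to $\iota(y)$ along the same ray.
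\end{pf}

We can also recover the large quasiconformal balls of \cite[Theorem B]{Ho1}, for every $M$.

\begin{stmt}{Corollary D}
For each $K\geq1$ there is a geometrically finite representation of type $(M,id)$ all of whose $K$-quasiconformal deformations lie in every $\overline{C_\tau}$.
\end{stmt}

\begin{pf}
Take $\rho_y$ with $y^V_{a+1}-y^V_a=\lambda^a$ for $1\leq a<k_V$. For large $\lambda$ it has type $(M,id)$ by Lemma 6, and it is geometrically finite by the combination theorems \cite{Mas}.

Let $f$ be $K$-quasiconformal and commute with $\xi_1$. By compactness of normalized $K$-quasiconformal maps, $f$ takes each horizontal line into a strip of width bounded in terms of $K$. Comparing moduli of annuli, it takes a vertical gap $d$ to one between $d/K-O_K(1)$ and $Kd+O_K(1)$. So the deformations of $\rho_y$ have bounded width. As $\lambda\to\infty$, each non-zero linear form in their gaps tends uniformly to infinity in absolute value. Now apply Lemma 7(1) and Theorem B(1).
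\end{pf}

The corresponding argument in \cite{Ho1} keeps each deformed limit set near its original height. We have used gaps of very different sizes because a deformation can rescale a gap, and for $k\geq4$ the heights must not reach the hyperplane $y_2-y_1=y_4-y_3$.

For $k\geq4$ we have not determined the exact number of components. The difficulty is that stretching the heights need not preserve discreteness of several extensions at once. Does the intersection of all the closures for $M_k$ have exactly $r(k)$ components?

\end{document}
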